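\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\At}{At}

\begin{document}

\title{A Direct Proof of Sommese's Conjecture on Ample $\PP^d$-Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sommese's conjecture lists the smooth projective varieties having a $\PP^d$-bundle as an ample divisor. Litt proved it when the base of the bundle has Picard rank one or is not uniruled, and Liu completed the proof. Their arguments pass through the classification of manifolds whose tangent bundle contains an ample subsheaf. We give a direct proof that avoids this classification and needs no hypothesis on the base. The only case of the conjecture that we quote is B\u{a}descu's classical one, where the divisor is a surface.
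\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Which smooth projective varieties have a projective bundle as an ample divisor? An answer was proposed in \cite[Conjecture 5.5.1]{BS} and established by Litt \cite{Litt} and Liu \cite{Liu}. The purpose of this note is to give a simpler proof.

All varieties are complex. A $\PP^d$-bundle need only be locally trivial analytically, and $\PP(V)$ parametrizes the rank one quotients of $V$.

The result is:
\begin{thm}\label{main}
Let $Y$ be a smooth ample divisor in a smooth projective variety $X$, and let $p\colon Y\to Z$ be a $\PP^d$-bundle over a manifold of dimension $b$, where $b,d\geq1$. Then we are in one of the following cases.
\begin{enumerate}
\item $X\simeq\PP^3$, $Y$ is a smooth quadric, and $p$ is one of its rulings.
\item $X$ is a smooth quadric in $\PP^4$, $Y$ is a hyperplane section, and $p$ is one of its rulings.
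\item $X\simeq\PP(V)$ with $V$ an ample vector bundle on $\PP^1$, and $p$ is the projection $Y\simeq\PP^1\times\PP^b\to\PP^b\simeq Z$.
\item $(X,\OO_X(Y))\simeq(\PP(V),\OO(1))$ with $V$ an ample vector bundle on $Z$, and $p$ is the restriction of the projection.
\end{enumerate}
\end{thm}

The case $d\geq2$ is due to Sommese \cite[Theorem 5.5.2]{BS}. The case $b=d=1$ is due to B\u{a}descu \cite[Theorem D]{Bad} (see also \cite[Theorem 5.5.3]{BS}); like Litt and Liu, we take it as known. Litt's main theorem is Theorem \ref{main} under the assumption that $\rho(Z)=1$ or that $Z$ is not uniruled. He also reduced the general case to the assertion, later proved by Liu, that projective space is the only projective manifold whose tangent bundle receives a non-zero map from an ample bundle. We replace that assertion with the following statement about $\PP^1$-bundles, which is easier to prove and determines $Y$ as well as $Z$.

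\begin{prop}\label{key}
Let $p\colon Y\to Z$ be a $\PP^1$-bundle of smooth projective varieties with $b=\dim Z\geq2$. Let $N$ be an ample line bundle on $Y$, of degree $a$ on the fibers. If
$$H^1(Y,p^*T_Z\otimes N^{-1})\neq0,$$
then $(Y,N)\simeq(\PP^1\times\PP^b,\OO(a,1))$ and $p$ is the second projection.
\end{prop}

\begin{rem}
For $\rho(Z)=1$, the proof in \cite{Litt} rests on the characterization of projective space in \cite{AKP}, which builds on \cite{AW}. It also uses Mourougane's positivity theorem \cite{Mou}, the extension theorems of \cite{Litt2}, and the earlier solutions of the cases $Z=\PP^b$ \cite{FSS} and $b=2$ \cite[Theorem 7.4]{BI}. For general $Z$, Liu uses Araujo's structure theorem for minimal rational tangents \cite{Ara}, algebraically integrable foliations, and weak positivity. None of these is needed below. Nor do we quote Mori's or Wahl's characterization of projective space: the first is not used, and we include a short proof of the second.
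\end{rem}

The plan is as follows. The groups $H^1(Y,p^*T_Z\otimes N_{Y/X}^{-k})$ contain the obstructions to extending $p$. A non-zero element is a map from an ample bundle $E$ to $T_Z$. This much is Litt's idea. The new point is to keep using the special form of $E$. By Kodaira vanishing on $Y$, the map lifts to an Atiyah extension, and this forces $Y$ to be covered by horizontal rational curves of degree one. On the subvarieties swept out by chains of these curves, $E$ is built from copies of a single ample line bundle, so the problem reduces to rank one.

Several other ideas are borrowed. Passing to a derivation of the section ring, as in Lemma \ref{cone}, is the method of Mori--Sumihiro \cite{MS} and Wahl \cite{Wahl}. Lemma \ref{extend} combines Litt's obstruction argument with Sommese's way of extending sections (see \cite[Theorem 3.1]{BI}), and its second part is a form of Fujita's criterion \cite{Fuj82}. Lemma \ref{degone} is essentially \cite[Lemma 2.12]{Fuj87}. Taking a quotient by rational curves and then working over a curve in its base follows \cite{AW}, \cite{ADK} and \cite{Liu}. The computation that ends the proof of Proposition \ref{key} is a case of the observation of Campana--Peternell \cite{CP} that the relative tangent bundle of a projective bundle has no ample subsheaf.

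\section{The Proof}
Besides the Lefschetz theorems, Kodaira vanishing and the basic properties of ample bundles, we use three standard results.

\begin{itemize}
\item[(A)] Let $Z$ be a projective manifold of dimension $b$. If $Z$ is not uniruled, then $\Omega^1_Z$ is nef on a general complete intersection curve of sufficiently ample divisors \cite[Corollary 8.6]{Miy}. If $Z$ is uniruled, then through a general point there is a curve $f\colon\PP^1\to Z$ with $f^*T_Z\simeq\OO(2)\oplus\OO(1)^{\oplus r}\oplus\OO^{\oplus(b-r-1)}$ for some $r$ \cite[IV.2.9, IV.2.10]{Kol}.
\item[(B)] Suppose a projective manifold $Y$ is covered by a proper irreducible family of integral rational curves. Then there are a dense open $Y^\circ\subset Y$ and a proper surjection $\psi\colon Y^\circ\to W$ each of whose fibers is an equivalence class for the relation of being joined by a chain of these curves \cite[IV.4.16]{Kol}. Every curve in a fiber is numerically a linear combination of members of the family \cite[IV.3.13.3]{Kol}.
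\item[(C)] If $L$ is an ample line bundle on an integral projective variety $P$ of dimension $m$, with $c_1(L)^m=1$ and $h^0(L)\geq m+1$, then $(P,L)\simeq(\PP^m,\OO(1))$ \cite[Theorem 1.1]{KO}.
\end{itemize}

For a line bundle $L$ on a projective manifold $P$, put $R(P,L)=\bigoplus_{j\geq0}H^0(P,L^j)$, and let $L^\times$ be the complement of the zero section in the dual of $L$. If $L$ is ample, then $L^\times$ is the complement of the vertex in $\Spec R(P,L)$. The $\mathbb{G}_m$-invariant vector fields on $L^\times$ form the Atiyah extension
$$0\to\OO_P\to\At(L)\to T_P\to0,$$
whose class in $H^1(P,\Omega^1_P)$ is a non-zero multiple of $c_1(L)$.

We begin with Wahl's theorem.
\begin{lem}\label{cone}
Let $L$ be an ample line bundle on a projective manifold $P$ of dimension $m\geq2$, and put $R=R(P,L)$. Either of the following implies $(P,L)\simeq(\PP^m,\OO(1))$:
\begin{enumerate}
\item $\Spec R$ is smooth;
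\item $\Hom(L,T_P)\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Being smooth at the vertex, $R$ is a polynomial ring on homogeneous generators. These have degree one, because $\mathbb{G}_m$ acts freely on $L^\times$.

(2) As $H^1(P,L^{-1})=0$, a non-zero map $L\to T_P$ lifts to $\At(L)$. The lift is a derivation $\delta$ of $R$ of degree $-1$. It is locally nilpotent, so it defines automorphisms $g_t=\exp(t\delta)$ of $\Spec R$, with
$$u(g_tx)=\sum_{i=0}^j\frac{t^i}{i!}(\delta^iu)(x)\qquad\text{for }u\in R_j.$$
Take $x\in L^\times$ over a point where $L\to T_P$ does not vanish. Then $t\mapsto g_tx$ projects to a non-constant curve $\PP^1\to P$. Choose $j$ with $L^j$ very ample. In the embedding by $L^j$ this curve has degree at least $j$, and it is parametrized by the polynomials $u(g_tx)$. Hence one of them has degree $j$, which means that $\delta^ju$ is a non-zero constant for some $u\in R_j$. For the vertex $v$ we get $u(g_1v)=\delta^ju/j!\neq0$. So $g_1$ moves $v$ into the smooth open set $L^\times$, and (1) applies.
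\end{proof}

Next we extend maps from $Y$ to $X$.
\begin{lem}\label{extend}
Let $Y$ be a smooth ample divisor, with normal bundle $N$, in a projective manifold $X$ of dimension at least $4$. Let $q\colon Y\to M$ be a morphism onto a projective manifold, with $H^1(Y,q^*T_M\otimes N^{-k})=0$ for all $k\geq1$.
\begin{enumerate}
\item If $\dim M<\dim Y$, then $q$ extends to a morphism $X\to M$.
\item If $q$ is the identity, then $Y$ is a projective space.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A$ be an ample line bundle on $M$. By Lefschetz, $q^*A\simeq H|_Y$ for a line bundle $H$ on $X$. Write $Y_k$ for the subscheme $kY$. The obstruction to extending $q$ from $Y_k$ to $Y_{k+1}$ lies in $H^1(Y,q^*T_M\otimes N^{-k})=0$. The obstruction to then extending the isomorphism $q^*A\simeq H$ lies in $H^1(Y,N^{-k})$, which is zero by Kodaira. So both extend compatibly to every $Y_k$. For fixed $j$ and $k\gg0$ we have $H^0(X,H^j)=H^0(Y_k,H^j)$, by Serre duality and Serre vanishing. Pulling back sections therefore gives a homomorphism of graded rings
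$$\iota\colon R(M,A)\to R(X,H)$$
whose composite with restriction to $Y$ is $q^*$.

(1) Take $A$ very ample, and choose $\dim M+1$ sections of $A$ with no common zero. The common zero locus of their images under $\iota$ misses the ample divisor $Y$, so it is finite. It is cut out by fewer than $\dim X$ equations, so it is empty. Thus $\iota$ defines a morphism $X\to\Proj R(M,A)=M$ extending $q$.

(2) Take $A=N$ and $H=\OO_X(Y)$, and let $s\in H^0(X,H)$ define $Y$. The restriction $R(X,H)\to R(Y,N)$ has kernel $(s)$ and is split by $\iota$, so $R(X,H)$ is the polynomial ring $R(Y,N)[s]$. Hence $\Spec R(Y,N)\simeq X\setminus Y$ is smooth, and Lemma \ref{cone}(1) applies.
\end{proof}

The following lemma recognizes projective bundles.
\begin{lem}\label{degone}
Let $\pi\colon U\to B$ be a surjection of projective varieties with $B$ smooth and all fibers of dimension $m$. Assume that $U$ is smooth, or that $U$ is normal and $B$ is a curve. Let $L$ be a $\pi$-ample line bundle with $c_1(L)^m=1$ and $h^0(L)\geq m+1$ on the general fiber. Then $\pi_*L$ is locally free and $(U,L)\simeq(\PP(\pi_*L),\OO(1))$.
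\end{lem}
\begin{proof}
In both cases $\pi$ is flat, and its fibers are equidimensional without embedded points. Each fiber has degree one, so it is integral. By semicontinuity and (C) it is $(\PP^m,\OO(1))$. Cohomology and base change now gives the claim.
\end{proof}

For the next lemma and the proof of Proposition \ref{key}, let $p\colon Y\to Z$ be a $\PP^1$-bundle with $b\geq2$, and let $N$ be any ample line bundle on $Y$, of degree $a$ on the fibers. Put
$$\omega=\omega_{Y/Z},\qquad E=p_*(\omega\otimes N).$$
Then $E$ is a vector bundle of rank $a-1$, and its formation commutes with base change. Since $p_*N^{-1}=0$ and $R^1p_*N^{-1}=E^\vee$, every vector bundle $Q$ on $Z$ satisfies
\begin{equation}\label{leray}
H^{i+1}(Y,p^*Q\otimes N^{-1})=\Ext^i(E,Q).
\end{equation}
The fiber of $p^*E$ at $y$ is the space of sections of $\omega\otimes N$ on the fiber of $p$ through $y$. Order of vanishing at $y$ therefore gives a filtration of $p^*E$ with graded pieces
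\begin{equation}\label{filt}
N\otimes\omega^i,\qquad 1\leq i\leq a-1.
\end{equation}

\begin{lem}\label{ample}
If $a\geq2$, then $E$ is ample and $H^1(Y,T_{Y/Z}\otimes N^{-1})=0$.
\end{lem}
\begin{proof}
Ampleness can be tested after a finite surjective base change. A general divisor of high degree in $Y$ contains no fiber, so it is finite over $Z$. After base change to it, $p$ has a section and thus has the form $\PP(V)$. A further finite cover extracts an $a$-th root of any given line bundle on the base \cite[Theorem 4.1.10]{Laz}, so after twisting $V$ we may assume $N=\OO(a)$. Then $V$ is ample, and hence so is $E=\Sym^{a-2}V\otimes\det V$.

Return to the original base, and note that $T_{Y/Z}\otimes N^{-1}=(\omega\otimes N)^{-1}$. If $a\geq3$, then $\omega\otimes N$ embeds $Y$ in $\PP(E)$, so it is ample, and Kodaira vanishing on $Y$ applies. If $a=2$, then $\omega\otimes N=p^*E$, and the group is $H^1(Z,E^{-1})=0$.
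\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{leray} there is a non-zero map $\theta\colon E\to T_Z$. In particular $a\geq2$ and $E$ is ample.

\smallskip
\emph{Step 1: $Y$ is covered by rational curves $\sigma$ with $N\cdot\sigma=1$ and $\omega\cdot\sigma=0$.}
On a curve, an ample bundle has no non-zero map to the dual of a nef bundle. So $Z$ is uniruled by (A). Choose $f\colon\PP^1\to Z$ as in (A), through a general point, so that $f^*\theta\neq0$.

Let $A$ be an ample line bundle on $Z$. Since $\dim Y\geq3$, we have
$$\Ext^1(E,\OO_Z)=H^2(Y,N^{-1})=0,$$
so $\theta$ lifts to $\At(A)$. On the other hand, $f^*\At(A)$ has no summand of degree $\geq2$. Indeed, $\Hom(\OO(2),\OO)=0$ and $\Hom(\OO(2),f^*T_Z)$ is spanned by $df$. A non-zero map $\OO(2)\to f^*\At(A)$ would thus give a lift of $df$, that is, a splitting of the Atiyah extension of $f^*A$. This is impossible because $\deg f^*A>0$. It follows that $f^*E$ has a summand of degree $\leq1$.

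Write the ruled surface $Y\times_Z\PP^1$ as $\PP(\OO\oplus\OO(e))$ with $e\geq0$. Let $c\geq1$ be the degree of $N$ on a section of self-intersection $-e$. Then
$$f^*E\simeq\Sym^{a-2}(\OO\oplus\OO(e))\otimes\OO(c+e)=\bigoplus_{i=1}^{a-1}\OO(c+ie).$$
Hence $c+e\leq1$, so $c=1$ and $e=0$. The surface is $\PP^1\times\PP^1$, and its constant sections give the required curves.

\smallskip
\emph{Step 2: chains of these curves sweep out projective spaces.}
A curve of $N$-degree one cannot degenerate to a reducible or non-reduced cycle. So (B) applies to an irreducible covering family of the curves $\sigma$, and gives $\psi\colon Y^\circ\to W$. Shrink $W$ so that $W$ and $\psi$ are smooth and $p^*\theta$ is non-zero on every fiber $P=\psi^{-1}(w)$. Let $m=\dim P\geq1$. By (B), $\omega|_P$ is numerically trivial.

As $\omega$ has degree $-2$ on the fibers of $p$, none of them lies in a fiber of $\psi$. So, after shrinking $W$ again, the map
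$$d\psi\colon\omega^{-1}|_P=T_{Y/Z}|_P\to T_wW\otimes\OO_P$$
is non-zero for every $w$. A non-zero section of a numerically trivial line bundle vanishes nowhere. Hence $\omega|_P$ is trivial, and this map is an isomorphism onto $\ell_w\otimes\OO_P$ for a line $\ell_w\subset T_wW$. In other words, $p|_P$ is an immersion, with trivial normal bundle $(T_wW/\ell_w)\otimes\OO_P$.

The ample bundle $p^*E|_P$ has no non-zero map to a trivial bundle, so
\begin{equation}\label{tangent}
p^*\theta\text{ maps }p^*E|_P\text{ into }T_P\subset p^*T_Z|_P.
\end{equation}
On $P$ all the graded pieces \eqref{filt} are isomorphic to $N|_P$, and so $\Hom(N|_P,T_P)\neq0$. If $m\geq2$, Lemma \ref{cone} gives
$$(P,N|_P)\simeq(\PP^m,\OO(1)).$$
The same is true if $m=1$, since $P$ is then one of the curves $\sigma$.

\smallskip
\emph{Step 3: conclusion when $m=b$.}
Here each $P\to Z$ is \'etale, and it has degree one because $\chi(\OO_P)=1$. So $Z\simeq\PP^b$, and the fibers of $\psi$ are pairwise disjoint sections of $p$. Three disjoint sections trivialize a $\PP^1$-bundle. Thus $Y\simeq\PP^1\times\PP^b$, and $N\simeq\OO(a,1)$ by Step 2.

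\smallskip
\emph{Step 4: $m<b$ is impossible.}
Suppose $m<b$. Then $\dim W\geq2$, so there is a smooth irreducible locally closed curve $B^\circ\subset W$ that is nowhere tangent to the lines $\ell_w$. Let $B$ be its smooth completion. Let $\pi\colon U\to B$ be the normalization of the closure of $\psi^{-1}(B^\circ)$ in $Y\times B$. By Lemma \ref{degone}, $U=\PP(G)$ for a vector bundle $G$ on $B$, and $N$ pulls back to $\OO(1)$. The pullback of $\omega$ is trivial on the general fiber of $\pi$, hence on every fiber.

The natural map $\mu\colon U\to Z$ is an immersion over $B^\circ$, by the choice of $B^\circ$. It also contracts no curve in a fiber of $\pi$, for such a curve would map onto a fiber of $p$, where $\omega$ has non-zero degree. So $\mu$ is finite, and $\mu^*E$ is ample.

In particular, $\mu$ is generically an immersion on each fiber of $\pi$. Thus $d\mu$ makes $T_{U/B}$ a subbundle of $\mu^*T_Z$ outside a set of codimension at least two. By \eqref{tangent}, $\mu^*\theta$ lands in this subbundle. As $U$ is smooth, it gives a non-zero map $\mu^*E\to T_{U/B}$ on all of $U$. By \eqref{filt}, the restriction of $\mu^*E\otimes\OO(-1)$ to any fiber of $\pi$ is an iterated extension of trivial bundles, hence trivial. So $\mu^*E=\pi^*E'\otimes\OO(1)$ for a bundle $E'$ on $B$. Using the Euler sequence, we obtain a non-zero map
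$$E'\to\pi_*(T_{U/B}\otimes\OO(-1))=G^\vee.$$

Let $I$ be its image, of rank $r$, and let $J\subset G^\vee$ be the saturation of $I$. The bundle $\pi^*I\otimes\OO(1)$ is a quotient of $\mu^*E$, so its determinant $\pi^*\det I\otimes\OO(r)$ is ample. But on the $r$-dimensional subvariety $\PP(J^\vee)\subset\PP(G)$, this line bundle has top self-intersection
$$r^r(\deg I-\deg J)\leq0.$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By B\u{a}descu's theorem we may assume $(b,d)\neq(1,1)$, so that $\dim X\geq4$. Let $N$ be the normal bundle of $Y$, and let $\OO(a)$ be its restriction to the fibers of $p$. We first observe:
\begin{itemize}
\item[($*$)] Suppose a $\PP^r$-bundle $q\colon Y\to M$, with $r\geq1$, extends to $X$, and $N$ restricts to $\OO(1)$ on its fibers. Then $(X,\OO_X(Y))\simeq(\PP(V),\OO(1))$ for an ample bundle $V$ on $M$.
\end{itemize}
Indeed, every fiber of $X\to M$ meets the ample divisor $Y$ in a $\PP^r$, so it is connected of dimension $r+1$. A general fiber $\Phi$ is smooth, and $H^1(\Phi,\OO_\Phi)=0$ by Lefschetz. So $\OO_\Phi(Y)$ has degree one and $r+2$ independent sections, and Lemma \ref{degone} applies. The bundle $V$ is ample because $Y$ is.

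Suppose that $H^1(Y,p^*T_Z\otimes N^{-k})\neq0$ for some $k\geq1$. Then $d=1$, since negative line bundles on $\PP^d$ have no $H^0$ or $H^1$ when $d\geq2$. Proposition \ref{key}, applied to $N^k$, shows that $p$ is the projection $\PP^1\times\PP^b\to\PP^b$, that $k=1$, and that $N=\OO(a,1)$. Let $q$ be the projection to $\PP^1$. Since $b\geq2$, the K\"unneth formula gives
$$H^1(Y,q^*T_{\PP^1}\otimes N^{-j})=H^1(\PP^1\times\PP^b,\OO(2-ja,-j))=0\qquad(j\geq1).$$
So $q$ extends by Lemma \ref{extend}(1), and ($*$) puts us in case (3).

Otherwise $H^1(Y,p^*T_Z\otimes N^{-k})=0$ for all $k\geq1$, and $p$ extends by Lemma \ref{extend}(1). By ($*$), we are in case (4) once we know that $a=1$.

If $d=1$ and $a\geq2$, then Lemma \ref{ample}, applied to $N^k$, gives $H^1(Y,T_{Y/Z}\otimes N^{-k})=0$. Hence $H^1(Y,T_Y\otimes N^{-k})=0$ for all $k\geq1$. By Lemma \ref{extend}(2), $Y$ is a projective space, which is absurd because $\rho(Y)\geq2$.

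If $d\geq2$, let $\Phi$ be a general fiber of $X\to Z$. By Lefschetz, the restriction $H^2(\Phi,\mathbb{Z})\to H^2(\PP^d,\mathbb{Z})=\mathbb{Z}$ is injective with torsion-free cokernel, hence bijective. Let $h$ be the class restricting to that of a hyperplane. Then $Y|_\Phi$ has class $ah$, and $1=h^d\cdot Y|_\Phi=a\,h^{d+1}$. So $a=1$.
\end{proof}

\end{document}
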